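\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\state}[2]{\medskip\noindent\textbf{#1.} \textsl{#2}\par\medskip}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\Box$\par\bigskip}
\begin{document}

\begin{titlepage}
\pagestyle{empty}
\title{On the topological charges of the Kamber--Tondeur Lagrangian for M-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We prove that the sets of topological charges which Zois's Lagrangian can have on a closed 11-manifold are exactly the Borel regulator images of the recursively enumerable, Galois-stable subgroups of $K_{11}(\Qb)\otimes\Q$, and that each of them occurs on a homology sphere.
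\end{abstract}
\end{titlepage}

\section{}

This note continues \cite{zois}. There Zois argues that a theory of extended objects rests on a flat connection, and proposes the Kamber--Tondeur class $\Delta_*(y_6)$ of that connection as a Lagrangian density in eleven dimensions. He makes a conjecture about its topological charge but computes no charges. So one would like to know \emph{which charges occur on a given spacetime}. They might all vanish, they might be the multiples of one unit, as for instantons, or they might not be quantised at all. We shall give a necessary and sufficient condition for a set of real numbers to be the full set of charges of some closed manifold. The argument works in every dimension $p=2k-1\ge5$, and Zois's case is $k=6$.

Let $M$ be a closed connected oriented smooth $p$-manifold and $\rho:\pi_1M\to GL_N(\C)$ the holonomy of a flat bundle. Choose a Hermitian metric on the bundle, with matrix $G$ in a flat frame, and put $\omega=G^{-1}dG$. The \emph{charge} of $\rho$ is the real number
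$$S(M,\rho)=(\sqrt{-1})^{k-1}\int_M\tr\omega^{2k-1}.$$
The suspension map which defines $y_k$ kills products, and modulo products $c_k$ is a non-zero multiple of $\tr X^k$. Hence $S$ is the integral of $\Delta_*(y_k)$ up to a universal non-zero constant. It does not depend on $G$, and it is \emph{rigid}: it is constant on each connected component of $\mathrm{Hom}(\pi_1M,GL_N(\C))$ \cite{kamber,cs}. Each rank therefore contributes only finitely many charges (compare \cite{dlsw}). Our object is the set $\mathcal C(M)\subset\R$ of charges of the flat bundles of \emph{all} ranks.

Every component contains a representation over the field $\Qb\subset\C$ of algebraic numbers, so the charges are arithmetic in nature. Put
$$\K=H_p(GL(\Qb);\Q)/\text{products}\;\cong\;K_p(\Qb)\otimes\Q .$$
The products are those induced by block sum on classes of positive degree, and the isomorphism is the Hurewicz map, by the Milnor--Moore theorem \cite{weibel}. A representation $\rho$ over $\Qb$ sends the fundamental class to an element $[M,\rho]\in\K$. Let $\W(M)\subset\K$ be the set of all these elements. The charge is $S(M,\rho)=\reg[M,\rho]$, where $\reg:\K\to\R$ is the Borel regulator, suitably normalised. Thus
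\begin{equation}\label{CW}
\mathcal C(M)=\reg\W(M).
\end{equation}
We use Borel's theorem \cite{borel} in the following form: \emph{if $\reg(\sigma x)=0$ for every $\sigma\in\mathrm{Gal}(\Qb/\Q)$, then $x=0$ in $\K$}.

Earlier work describes the charges of all manifolds taken together, or individual charges. Borel computed the groups $K_p(F)\otimes\Q$ of number fields. Hausmann and Vogel \cite{hv} realised each $K$-theory class on some homology sphere, and Jones and Westbury \cite{jw} studied such classes through the $\eta$-invariant. Goncharov \cite{goncharov} expressed volumes of odd-dimensional hyperbolic manifolds as regulators. To determine $\mathcal C(M)$ one must also control \emph{every other} flat bundle on the same manifold, and we know of no earlier description of the sets that arise.\\

Let us first see what constraints there are.

\state{Lemma 1}{Let $\rho,\rho'$ be representations over $\Qb$ of ranks $N,N'$.
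\begin{enumerate}
\item[(a)] $[M,\rho]$ is additive in short exact sequences, and vanishes if $\rho$ has finite image.
\item[(b)] $[M,\rho\otimes\rho']=N'[M,\rho]+N[M,\rho']$.
\item[(c)] $[M,\Lambda^j\rho]=\kappa_j[M,\rho]$, where the integers $\kappa_j$ are given by
$$\sum_j\kappa_jt^j=(1+t)^N\psi(t),\qquad \psi(t)=\Big(t\frac d{dt}\Big)^k\log(1+t)=\sum_{l\ge1}(-1)^{l-1}l^{k-1}t^l .$$
\end{enumerate}}

\pf By Borel's theorem it suffices to prove the corresponding statements for $S$ and apply them to all Galois conjugates. Note that $\tr\omega^{2l}=0$ for $l\ge1$.

(a) Direct sums are clear, and an extension lies in the same component as the split extension. A finite group preserves a metric, and for that metric $\omega=0$.

(b) The form of the product metric is $\omega\otimes1+1\otimes\omega'$, and the two terms anticommute. In the trace of its $(2k-1)$-th power, every term except the two extreme ones contains the trace of a positive even power.

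(c) Let $\lambda_j$ be the representation of $\mathfrak{gl}_N$ on $\Lambda^j$. The induced metric has form $\lambda_j(\omega)$, and $\lambda_j(\omega)^2=\lambda_j(\omega^2)$. The part of degree $k$ of the identity
$$\sum_jt^j\tr e^{\lambda_j(X)}=\exp\tr\log(1+te^X)$$
says that $\tr\lambda_j(X)^k$ equals $\kappa_j\tr X^k$ plus a combination of products of at least two traces of positive powers of $X$. Differentiate at $X=\omega^2$ in the direction $\omega$. Each product retains a factor $\tr\omega^{2l}$ and so drops out.\done

It follows that $\W(M)$ is a \emph{group}. It is closed under addition by (a). To find negatives, add trivial summands until $N\ge k$, so that $(1+t)^N\psi(t)$ is a polynomial. The function $\psi(e^x)$ is the derivative of the $(k-1)$-th derivative of $\log(1+e^x)$. Since $k\ge3$, the latter is non-zero and tends to $0$ at $\pm\infty$. So $\psi$ takes a negative value on $t>0$, and some $\kappa_j$ is negative. Then $\Lambda^j\rho\oplus\rho^{\oplus(|\kappa_j|-1)}$ has class $-[M,\rho]$. Plainly $\W(M)$ is also \emph{stable under the Galois group}.

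There is a third constraint. An element of $\K$ is named by a finite object, a rational cycle in the bar complex of some $GL_N(\Qb)$. Call a subgroup of $\K$ \emph{recursively enumerable} (r.e.) if it is generated by the classes of a list of cycles produced by an algorithm. By forming sums and differences one can then list all its elements. Now $\W(M)$ is r.e.: fix a presentation of $\pi_1M$ and a cycle for the fundamental class, and run through all tuples of algebraic matrices which satisfy the relations. Our result is that \emph{there are no further constraints}.

\state{Theorem}{Let $p=2k-1\ge5$. For a subset $W\subset\K$ the following are equivalent:
\begin{enumerate}
\item[(i)] $W=\W(M)$ for some closed oriented $p$-manifold $M$;
\item[(ii)] $W=\W(\Sigma)$ for some smooth integral homology $p$-sphere $\Sigma$;
\item[(iii)] $W$ is a recursively enumerable, Galois-stable subgroup.
\end{enumerate}
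Consequently the sets of charges of closed oriented $p$-manifolds are exactly the groups $\reg W$ with $W$ as in (iii).}

The last sentence follows from (\ref{CW}), and only (iii)$\Rightarrow$(ii) remains to be proved. The model for such a statement is Higman's embedding theorem \cite{higman}, although here it is the finite-dimensional representations that must be controlled, not the word problem. We start from one sphere that carries every class. We then build a finitely presented ring whose modules select the flat bundles we want, replace the ring by its Steinberg group, and make that group the fundamental group of a new sphere.

From now on rings are unital. \emph{Modules} and \emph{representations} are finite-dimensional over $\Qb$.\\

The first sphere comes from three known theorems.
\begin{itemize}
\item The $K$-groups of exact categories commute with infinite products \cite{carlsson,kw}.
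\item For any ring $B$ and $p\ge5$, every element of $K_p(B)$ is represented by the map $S^p\simeq\Sigma^+\to BGL(B)^+$ induced by a homomorphism $\pi_1\Sigma\to GL(B)$, for some PL homology sphere $\Sigma$ \cite{hv}. Such a sphere is smoothable \cite{kervaire}.
\item The group $K_p(\Qb)$ is divisible (Suslin; see \cite[Ch.~VI]{weibel}), so it maps onto $\K$.
\end{itemize}
A related universality, up to multiples and finite covers, is due to Gaifullin \cite{gaifullin}.

\state{Lemma 2}{There is a smooth homology $p$-sphere $\Sigma_0$ with $\W(\Sigma_0)=\K$.}

\pf Take the product of copies of the category of finite-dimensional $\Qb$-vector spaces, indexed by the elements $x\in K_p(\Qb)$. Its group $K_p$ has an element $\xi$ whose $x$-th component is $x$. For a family of positive integers $(N_x)$, the objects $(U_x)$ with $\dim U_x/N_x$ bounded form a full subcategory. It is equivalent to the category of finitely generated projectives over $B=\prod_xM_{N_x}(\Qb)$. The product category is the directed union of these subcategories, so $\xi$ comes from $K_p(B)$ for one such $B$. Represent it by $\pi_1\Sigma_0\to GL_l(B)$. Projection to the $x$-th factor gives a representation of $\pi_1\Sigma_0$ whose class is the image of $x$ in $\K$.\done

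Fix $\Sigma_0$ and put $\Gamma_0=\pi_1\Sigma_0$. The next task is to cut down its representations to a given list. Two facts make this possible. In a module over $\fsl_2$ the element $h$ is diagonalisable with \emph{integer} eigenvalues. And by the Davis--Putnam--Robinson--Matiyasevich theorem \cite{mat}, every r.e.\ subset of $\Z^s$ has the form $\{x:\ P(x,w)=0\text{ for some }w\in\Z^t\}$, with $P$ an integer polynomial. (Diophantine conditions on $\fsl_2$-modules have been studied in model theory \cite{lm}.) By a \emph{triple} we mean elements with $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$.

\state{Lemma 3}{Let $X_1,\dots,X_s$ be commuting elements of a finitely presented ring $R'$, and let $D\subset\Z^s$ be r.e. Call an $R'$-module admissible if the $X_j$ are simultaneously diagonalisable on it, with all joint eigenvalues in $D$. There are a finitely presented ring $R$, an idempotent $E\in R$ and a unital homomorphism $R'\to ERE$ such that the $R'$-modules $EV$, for $V$ an $R$-module, are exactly the admissible ones.}

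\pf Let $P$ define $D$ as above. The generators of $R$ are an idempotent $E$, the generators of $R'$, new elements $X_{s+1},\dots,X_{s+t}$, and a triple $e_j,f_j,h_j$ for each $j\le s+t$. The remaining relations are:
\begin{itemize}
\item $EyE=y$, for $y$ a generator of $R'$ or one of the new $X_j$;
\item the relations of $R'$ and $P(X_1,\dots,X_{s+t})=0$, with $E$ in place of $1$;
\item $X_iX_j=X_jX_i$ and $h_jE=X_j$, for all $i,j\le s+t$.
\end{itemize}
In an $R$-module $V$, the operator $h_j$ preserves $EV$ and equals $X_j$ there. So the $X_j$ are simultaneously diagonalisable on $EV$, and their joint eigenvalues are integer zeros of $P$. Hence $EV$ is admissible.

Conversely let $U$ be admissible. For each joint eigenvalue $x$ choose $w$ with $P(x,w)=0$, and let $X_{s+1},\dots,X_{s+t}$ act on that eigenspace by $w$. Every integer is a weight of some $\fsl_2$-module. So for each $j$ there is an $\fsl_2$-module structure on a space $U\oplus U_j$ in which $h$ restricts to $X_j$ on $U$. After adding trivial modules we may identify all the $U_j$ with one space $U'$. Take $V=U\oplus U'$, let $E$ be the projection to $U$, and extend the $X_j$ and the action of $R'$ by zero.\done

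This prescribes \emph{diagonal} matrices. To prescribe arbitrary ones, we store the entries of an $(n+1)\times(n+1)$ matrix as the eigenvalues of a diagonal operator on a space of dimension $(n+1)^2$, and then read them out.

\state{Lemma 4}{Let $\rho_1,\rho_2,\dots$ be a computable sequence of non-zero representations of $\Gamma_0$. There are a finitely presented ring $R$, an idempotent $q\in R$ and a unital homomorphism $\iota:\Z\Gamma_0\to qRq$ with two properties. Each $\rho_c$ is isomorphic to $qV$ for some $R$-module $V$. For every $R$-module $V$, the representation $qV$ is a direct sum of Galois conjugates of the $\rho_c$.}

\pf Fix a finite presentation of the ring $\Z\Gamma_0$ with generators $g_1,\dots,g_r\in\Gamma_0$. For each $c$ compute a number field $F=\Q(\vartheta)$ such that $\rho_c$ is an action on $F^N$. Identify $F^N$ with $\Q^{n+1}$, where $n=n_c$. Then multiplication by $\vartheta$ is a rational matrix $a^0$, and $g_1,\dots,g_r$ act by rational matrices $a^1,\dots,a^r$. Over $\Qb$ the matrix $a^0$ is diagonalisable, and its eigenspace for $\sigma\vartheta$ is the representation $\sigma\rho_c$.

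Let $L_n$ be the irreducible $\fsl_2$-module with basis $v_0,\dots,v_n$ and
$$hv_i=(n-2i)v_i,\qquad fv_i=v_{i+1},\qquad ev_i=i(n-i+1)v_{i-1}.$$
The Casimir element $\Omega=h^2+2ef+2fe$ acts on it by $n(n+2)$. All entries $J_{ij}$ of $J=(1-f)^{-1}(1-e)^{-1}$ are \emph{positive}, as one sees by expanding the two geometric series. Compute a positive integer $d_c$ for which all the numbers $b^\nu_{ij}=d_c\,a^\nu_{ij}/J_{ij}^2$ are integers. Let $D$ be the r.e.\ set of all tuples
\begin{equation}\label{D}
\big(c,\ n(n+2),\ n(n+2),\ n-2i,\ n-2j,\ \delta_{ij},\ d_c,\ b^0_{ij},\dots,b^r_{ij}\big),
\end{equation}
with $c\ge1$, $n=n_c$ and $0\le i,j\le n$.

Define a finitely presented ring $R'$ as follows. Its generators are two commuting triples $(e_1,f_1,h_1)$ and $(e_2,f_2,h_2)$, inverses $J_1$ and $J_2$ of $(1-e_1)(1-f_1)$ and $(1-e_2)(1-f_2)$, central elements $z$ and $\beta$, an element $d$ with its inverse, and elements $\epsilon,u_0,\dots,u_r,q,Y$. We require the entries of
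$$X=(z,\ \Omega_1,\ \Omega_2,\ h_1,\ h_2,\ \epsilon,\ d,\ u_0,\dots,u_r)$$
to commute with one another. Writing
$$A_\nu=\epsilon J_2\,d^{-1}u_\nu\,J_1\epsilon,\qquad \eta=A_0-\beta\epsilon,$$
we also impose
\begin{equation}\label{q}
q^2=q=\epsilon q,\qquad \eta q=0,\qquad Y\eta=\epsilon-q .
\end{equation}
Finally we require $qA_1q,\dots,qA_rq$ to satisfy the relations of $\Z\Gamma_0$, with $q$ in place of $1$. Thus $g_\nu\mapsto qA_\nu q$ defines a homomorphism. Apply Lemma 3 to $(R',X,D)$ to obtain $R$, $q$ and $\iota$. It is enough to prove the two properties for admissible $R'$-modules.

Let $V$ be admissible. Since $z$ is central and diagonalisable, we may assume that it acts by a scalar $c$. Both Casimir elements then act by $n(n+2)$, with $n=n_c$. Hence $V=L_n\otimes L_n\otimes U$, and $\beta$ acts through an endomorphism of $U$. A tuple in $D$ is determined by $c,i,j$. So $\epsilon,d,u_\nu$ act on $v_i\otimes v_j\otimes U$ by the scalars in (\ref{D}). In particular $\epsilon V$ is the sum of the spaces $v_j\otimes v_j\otimes U$, and for $y\in U$
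\begin{align*}
A_\nu(v_j\otimes v_j\otimes y)&=\epsilon J_2\sum_iJ_{ij}\frac{a^\nu_{ij}}{J_{ij}^2}\,v_i\otimes v_j\otimes y\\
&=\sum_ia^\nu_{ij}\,v_i\otimes v_i\otimes y .
\end{align*}
Thus $\epsilon V=\Qb^{\,n+1}\otimes U$, with $A_\nu$ acting as $a^\nu\otimes1$. The relations (\ref{q}) force $qV$ to be the kernel of $\eta$ on $\epsilon V$. That kernel is stable under the $A_\nu$, and as a representation of $\Gamma_0$ it is
$$qV=\bigoplus_{\sigma:F\to\Qb}\sigma\rho_c\otimes\ker(\beta|_U-\sigma\vartheta).$$
This proves the second property.

For the first, take $V=L_n\otimes L_n$, $z=c$ and $\beta=\vartheta$, and define $\epsilon,d,u_\nu$ by (\ref{D}). Then $\eta$ is diagonalisable on $\epsilon V$. Let $q$ be the spectral projection to its kernel and $Y$ the inverse of $\eta$ on the other eigenspaces. Extend $q$ and $Y$ by zero on the remaining summands. All the relations hold, $V$ is admissible, and $qV\cong\rho_c$.\done

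We now have a ring, but a manifold needs a group. Recall that the Steinberg group $\St_m(R)$ has generators $x_{ij}(a)$, with $1\le i\ne j\le m$ and $a\in R$. They are additive in $a$ and satisfy
$$[x_{ij}(a),x_{jl}(b)]=x_{il}(ab)\ \ (i\ne l),\qquad [x_{ij}(a),x_{i'j'}(b)]=1\ \ (j\ne i',\ i\ne j').$$
For each $R$-module $V$ the group acts on $V^m$ by elementary matrices. We take $m\ge5$. Then $\St_m(R)$ has $H_1=H_2=0$ \cite[\S5]{milnor}. It is finitely presented if $R$ is \cite{km}, and finite if $R$ is \cite{ks}.

The danger is that the group has many more representations than the ring. The next lemma describes them all. It is a superrigidity statement of the kind proved by Kassabov and Sapir \cite{ks} and Rapinchuk \cite{rapinchuk}, and we follow them in recovering the ring from the root subgroups.

\state{Lemma 5}{Every irreducible representation of $\St_m(R)$ has the form $\pi'\otimes(\tau\circ\phi)$. Here $\pi'$ has finite image, $\phi:\St_m(R)\to\prod_\mu SL(V_\mu^m)$ is given by finitely many $R$-modules $V_\mu$, and $\tau$ is a rational representation of that product.}

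\pf Let $\pi$ be irreducible of dimension $N$, and let $\pi(x_{ij}(a))=s_{ij}(a)u_{ij}(a)$ be the Jordan decomposition. On a nilpotent linear group, the semisimple and unipotent parts are homomorphisms with commuting images \cite[Ch.~7]{wehrfritz}. For any ordering $\prec$ of the indices, the $x_{ij}(a)$ with $i\prec j$ generate a nilpotent group. Any two root subgroups other than the opposite pairs $x_{ij},x_{ji}$ lie in such a group. Therefore the $s_{ij}$ and the $u_{ij}$ separately satisfy the Steinberg relations, and $s_{ij}(a)$ commutes with $u_{i'j'}(b)$ unless $(i',j')=(j,i)$. It commutes with $u_{ji}(b)=[u_{jl}(b),u_{li}(1)]$ as well. We have two commuting actions whose product is irreducible. Hence $\pi=\pi'\otimes\pi''$, where $\pi'$ comes from the $s_{ij}$, $\pi''$ comes from the $u_{ij}$, and both are irreducible.

The element $s_{il}(a)=[s_{ij}(a),s_{jl}(1)]$ commutes with both entries of this commutator. So it has determinant $1$ on each of its eigenspaces, and its eigenvalues are $N!$-th roots of unity. The diagonalisable group $s_{il}(R)$ is therefore finite. By the commutator relations, $I=\{a:s_{il}(a)=1\}$ is a two-sided ideal independent of $i,l$. Thus $\pi'$ factors through the finite group $\St_m(R/I)$.

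Put $\ell_{ij}(a)=\log\pi''(x_{ij}(a))$. These maps are additive, and we extend them linearly to $R\otimes\Qb$. If $\xi,\xi',\zeta$ are nilpotent, $[e^\xi,e^{\xi'}]=e^\zeta$, and $\zeta$ commutes with $\xi$ and $\xi'$, then $e^{\mathrm{ad}\,\xi}\xi'=\xi'+\zeta$ and so $[\xi,\xi']=\zeta$. This gives
$$[\ell_{ij}(a),\ell_{jl}(b)]=\ell_{il}(ab)\ \ (i\ne l),\qquad[\ell_{ij}(a),\ell_{i'j'}(b)]=0\ \ (j\ne i',\ i\ne j').$$
As before the $\ell_{ij}$ have a common kernel which is an ideal. The quotient of $R\otimes\Qb$ by it is a finite-dimensional algebra $A$. The relations just displayed define the Steinberg Lie algebra of $A$. This is a central extension of the Lie algebra $\fsl_m(A)$ generated by the off-diagonal matrices over $A$ \cite{kl}.

The Lie algebra generated by the $\ell_{ij}(a)$ is perfect and acts irreducibly, so it is semisimple. It has no non-zero nilpotent ideal. Consequently the action factors first through $\fsl_m(A)$ and then through
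$$\fsl_m(A/\mathrm{rad}\,A)=\bigoplus_\mu\fsl(V_\mu^m),$$
where the $V_\mu$ are the simple $A$-modules. This action integrates to a rational representation $\tau$ of $\prod SL(V_\mu^m)$. The representations $\pi''$ and $\tau\circ\phi$ agree on the generators.\done

What remains is to change the fundamental group of $\Sigma_0$ while keeping its fundamental class. This is Kervaire's construction \cite{kervaire}, started from $\Sigma_0$ instead of the standard sphere.

\state{Lemma 6}{Let $\Gamma$ be finitely presented with $H_1(\Gamma)=H_2(\Gamma)=0$, and let $\alpha:\Gamma_0\to\Gamma$ be a homomorphism. There is a smooth homology $p$-sphere $\Sigma$ with $\pi_1\Sigma=\Gamma$ and $[\Sigma]=\alpha_*[\Sigma_0]$ in $H_p(\Gamma)$.}

\pf A homology sphere is spin. Attach finitely many $1$-handles and $2$-handles to one end of $\Sigma_0\times[0,1]$, extending the spin structure, to obtain a cobordism $T'$ with $\pi_1T'=\Gamma$ in which $\Sigma_0$ induces $\alpha$. Since $\Gamma$ is perfect, the only relative homology of $(T',\Sigma_0)$ is the free group $H_2(T',\Sigma_0)=H_2(T')$. Since $H_2(\Gamma)=0$, this group consists of spherical classes.

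The dual handles have index at least $p-1\ge4$. So a basis of $H_2(T')$ is represented by disjoint embedded $2$-spheres in the new boundary. Their normal bundles are trivial because $T'$ is spin. Attaching $3$-handles along them gives a cobordism $T$ with $H_*(T,\Sigma_0)=0$. By duality its other end $\Sigma$ is a homology sphere. All dual handles of $T$ have index at least $p-2\ge3$, so $\pi_1\Sigma=\pi_1T=\Gamma$. The classifying map of $T$ gives the equality of fundamental classes.\done

\noindent\emph{Proof of the Theorem.} Let $W$ satisfy (iii), and list its elements as $w_1,w_2,\dots$, with repetitions allowed. Two cycles name the same element of $\K$ exactly when they differ by a boundary plus a finite sum of products of cycles. Such an equality has a finite certificate. For each $c$ we may therefore search for a representation $\rho_c$ of $\Gamma_0$ together with a certificate that $[\Sigma_0,\rho_c]=w_c$. By Lemma 2 the search ends, so the sequence $(\rho_c)$ is computable. Let $R,q,\iota$ be given by Lemma 4.

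The group $\Gamma_0$ has $H_1=H_2=0$. So the homomorphism $g\mapsto\mathrm{diag}(g,1,1,\dots)$ lands in the elementary subgroup of $GL(\Z\Gamma_0)$, and lifts to its central extension $\St(\Z\Gamma_0)$ \cite[\S5]{milnor}. As $\Gamma_0$ is finitely presented, the lift factors through $\St_m(\Z\Gamma_0)$ for some $m\ge5$. Compose with $x_{ij}(a)\mapsto x_{ij}(\iota a)$, which respects the Steinberg relations, to get
$$\alpha:\Gamma_0\longrightarrow\Gamma=\St_m(R).$$
Let $\Sigma$ be given by Lemma 6. For an $R$-module $V$, the pull-back of $V^m$ by $\alpha$ is the sum of $qV$ and a trivial representation. Hence
\begin{equation}\label{key}
[\Sigma,V^m]=[\Sigma_0,qV].
\end{equation}
By Lemma 4 every $w_c$ occurs on the right of (\ref{key}), so $W\subset\W(\Sigma)$. By the same lemma the right side is always a sum of elements $\sigma w_c$, and so lies in $W$.

Now take any representation of $\Gamma$. By Lemma 1(a) we may suppose it irreducible, so that it is $\pi'\otimes(\tau\circ\phi)$ as in Lemma 5. By Lemma 1(a,b) its class is $\dim\pi'$ times $[\Sigma,\tau\circ\phi]$. The representation ring of $\prod SL(V_\mu^m)$ is generated by the exterior powers of the $V_\mu^m$. By Lemma 1, $[\Sigma,\tau\circ\phi]$ is therefore an \emph{integer} combination of the classes $[\Sigma,V_\mu^m]$, and these lie in $W$. Thus $\W(\Sigma)=W$.\done

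Let us return to eleven dimensions and the question of quantisation. By \cite{borel} the image of $K_{11}(\Q(\sqrt{-1}))\otimes\Q$ in $\K$ is a line $\Q x_0$. The Galois group acts on it by signs, so $\lambda=\reg x_0$ is non-zero. The Theorem applies to $W=Ax_0$ for any r.e.\ subgroup $A\subset\Q$.

\state{Corollary 1}{For every r.e.\ subgroup $A\subset\Q$ there is a smooth homology 11-sphere whose set of charges is exactly $A\lambda$.}

So the charges can be precisely $\Z\lambda$, with a single unit serving all ranks. They can equally be $\Z[\frac12]\lambda$ or $\Q\lambda$, with no smallest positive charge. All these spacetimes are spin and have the homology of $S^{11}$. Moreover one cannot in general tell which case one is in.

\state{Corollary 2}{No algorithm decides, from a triangulation of a homology 11-sphere, whether all its charges vanish. No algorithm decides whether they form a discrete set.}

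\pf We first show that $\Sigma$ can be computed from a program listing $W$. As the program varies, the sets $D$ are slices of one r.e.\ set, so one polynomial with a parameter defines them all. Then $R$ is the quotient of a fixed finitely generated free ring $\mathcal F$ by a computable finite list of elements $a$. The group $\Gamma$ is the quotient of the fixed finitely presented group $\St_m(\mathcal F)$ by the normal closure of the $x_{12}(a)$. Thus a presentation of $\Gamma$ and the map $\alpha$ are computable.

Now search among finite simplicial complexes for a PL homology sphere, with an isomorphism from its fundamental group to $\Gamma$ which carries the fundamental class to $\alpha_*[\Sigma_0]$. Each requirement has a finite certificate, and by Lemma 6 the search ends. The sphere found has $\W=W$, because $\W$ depends only on the group and the class.

Given a Turing machine, let $W$ be generated by $x_0$ if the machine halts and be $0$ otherwise. This reduces the halting problem to the first question. For the second, let $W$ be $\Z[\frac12]x_0$ if the machine halts and $\Z x_0$ otherwise.\done

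Corollary 2 is a relative of the theorem of Bridson and Wilton \cite{bw} that one cannot decide whether a finitely presented group has a non-trivial linear representation.\\

One matter stays \emph{conjectural}. Zois suggests that the charge is closely related to an invariant obtained by pairing $K$-homology with cyclic cohomology. He does not specify the relation, and we neither prove nor refute it. Corollary 1 does limit the form it can take. The charges on a fixed $M$ need not lie in any finitely generated subgroup of $\R$, so they cannot in general be the values of one homomorphism on the topological $K$-theory or $K$-homology of $M$. A pairing which reproduces them has to involve more than those groups.

\begin{thebibliography}{99}
\bibitem{zois} I.~P.~Zois, On search for the M-Theory Lagrangian, hep-th/9703067.
\bibitem{kamber} F.~Kamber and Ph.~Tondeur, \emph{Foliated Bundles and Characteristic Classes}, Lecture Notes in Math.\ 493, Springer, 1975.
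\bibitem{cs} J.~Cheeger and J.~Simons, Differential characters and geometric invariants, Lecture Notes in Math.\ 1167 (1985), 50--80.
\bibitem{dlsw} P.~Derbez, Y.~Liu, H.~Sun and S.~Wang, Volume of representations and mapping degree, arXiv:1703.07443.
\bibitem{weibel} C.~Weibel, \emph{The $K$-book}, Amer.\ Math.\ Soc., 2013.
\bibitem{borel} A.~Borel, Stable real cohomology of arithmetic groups, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 7 (1974), 235--272; Cohomologie de $SL_n$ et valeurs de fonctions z\^eta aux points entiers, Ann.\ Scuola Norm.\ Sup.\ Pisa 4 (1977), 613--636.
\bibitem{hv} J.-C.~Hausmann and P.~Vogel, The plus construction and lifting maps from high dimensional manifolds, Proc.\ Sympos.\ Pure Math.\ 32, Part 1 (1978), 67--76.
\bibitem{jw} J.~D.~S.~Jones and B.~W.~Westbury, Algebraic $K$-theory, homology spheres, and the $\eta$-invariant, Topology 34 (1995), 929--957.
\bibitem{goncharov} A.~Goncharov, Volumes of hyperbolic manifolds and mixed Tate motives, J.\ Amer.\ Math.\ Soc.\ 12 (1999), 569--618.
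\bibitem{higman} G.~Higman, Subgroups of finitely presented groups, Proc.\ Roy.\ Soc.\ London A 262 (1961), 455--475.
\bibitem{carlsson} G.~Carlsson, On the algebraic $K$-theory of infinite product categories, $K$-Theory 9 (1995), 305--322.
\bibitem{kw} D.~Kasprowski and C.~Winges, Shortening binary complexes and commutativity of $K$-theory with infinite products, arXiv:1705.09116.
\bibitem{kervaire} M.~Kervaire, Smooth homology spheres and their fundamental groups, Trans.\ Amer.\ Math.\ Soc.\ 144 (1969), 67--72.
\bibitem{gaifullin} A.~Gaifullin, Universal realisators for homology classes, Geom.\ Topol.\ 17 (2013), 1745--1772.
\bibitem{mat} Yu.~Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.
\bibitem{lm} S.~L'Innocente and A.~Macintyre, Towards decidability of the theory of pseudo-finite dimensional representations of $sl_2(k)$; I, in \emph{Andrzej Mostowski and Foundational Studies}, IOS Press, 2008.
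\bibitem{milnor} J.~Milnor, \emph{Introduction to Algebraic $K$-Theory}, Princeton Univ.\ Press, 1971.
\bibitem{km} S.~Krsti\'c and J.~McCool, Presenting $GL_n(k\langle T\rangle)$, J.\ Pure Appl.\ Algebra 141 (1999), 175--183.
\bibitem{ks} M.~Kassabov and M.~Sapir, Nonlinearity of matrix groups, arXiv:0904.3153.
\bibitem{rapinchuk} I.~Rapinchuk, On abstract representations of the groups of rational points of algebraic groups and their deformations, arXiv:1111.6292.
\bibitem{wehrfritz} B.~A.~F.~Wehrfritz, \emph{Infinite Linear Groups}, Springer, 1973.
\bibitem{kl} C.~Kassel and J.-L.~Loday, Extensions centrales d'alg\`ebres de Lie, Ann.\ Inst.\ Fourier 32 (1982), no.~4, 119--142.
\bibitem{bw} M.~Bridson and H.~Wilton, The triviality problem for profinite completions, Invent.\ Math.\ 202 (2015), 839--874.
\end{thebibliography}

\end{document}
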